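\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{A Short Smoothed Analysis of the $k$-Means Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-means method can need exponentially many iterations, but it is fast on
noisy data. For $n$ points in $\RR^d$ with Gaussian noise of standard deviation
$\sigma$, Manthey and R\"oglin bounded the expected number of iterations by
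$\poly(n^{\sqrt k},1/\sigma)$ and by $k^{kd}\cdot\poly(n,1/\sigma)$. Arthur,
Manthey, and R\"oglin then obtained $\poly(n,1/\sigma)$ through a long case
analysis.

We give a short, self-contained proof of the polynomial bound, and hence of both
earlier bounds. It rests on one fact: with high probability, two almost
stationary clusterings with almost the same centers differ in only a constant
number of points. The proof also bounds every moment of the number of
iterations. The degree of our polynomial is much larger than the known one.
\end{abstract}

\section{Introduction}

The $k$-means method~\cite{Lloyd} clusters a point set by alternately sending
each point to its nearest center and moving each center to the mean of its
points. On real data it tends to stop early. Worst-case analysis cannot explain
this: the general upper bound is $n^{O(kd)}$ iterations~\cite{Inaba}, and there
are planar instances that need $2^{\Omega(n)}$~\cite{Vattani}.

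An explanation comes from the smoothed analysis of Spielman and Teng~\cite{ST},
in which an adversarial input receives a little random noise before the
algorithm sees it. The smoothed running time of $k$-means is known to be
polynomial~\cite{AMR}, but the proof is involved. Our aim is a proof that can be
read in one sitting.

\subsection{$k$-Means Method}

Let $\X\subseteq\RR^d$ consist of $n$ points, and write
$\cm(C)=\frac1{|C|}\sum_{x\in C}x$. The method starts with any $k$ centers. One
\emph{iteration} has two steps.
\begin{enumerate}
\item Put each point into the cluster $C_i$ of a nearest center $c_i$, breaking
      ties arbitrarily.
\item Replace each $c_i$ by $\cm(C_i)$.
\end{enumerate}
As in~\cite{AMR}, a cluster that becomes empty is deleted. The method stops
after an iteration that changes nothing. An iteration costs $O(nkd)$ arithmetic
operations, so, as usual, we measure running time by the number of iterations.
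Let $T$ be the largest number of iterations on $\X$ over all initial centers and
all ways of breaking ties.

\subsection{Related Work}

Arthur and Vassilvitskii proved a polynomial smoothed bound in high
dimension~\cite{AVslow} and the bound $\poly(n^k,1/\sigma)$ in
general~\cite{AVicp}. Manthey and R\"oglin~\cite{MR} improved the latter to
$\poly(n^{\sqrt k},1/\sigma)$. They also proved the bound
$k^{kd}\cdot\poly(n,1/\sigma)$ and, by a separate argument, a polynomial bound
for $d=1$.

The closest work to ours is that of Arthur, Manthey, and R\"oglin~\cite{AMR},
who proved the bound $O(n^{34}k^{34}d^8\log^4(n)/\sigma^6)$. They describe an
iteration by a \emph{transition blueprint} and analyze six classes of iterations
separately. They also need a lemma on the distance between centers, a hyperplane
approximation from~\cite{AVicp}, and the worst-case bound. We know of no simpler
proof of a polynomial bound; see~\cite{Survey} for a survey.

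\subsection{New Results}

Throughout, the points of $\X$ are independent Gaussians with means in $[0,1]^d$
and covariance $\sigma^2I_d$. We give a new proof of the following theorem
of~\cite{AMR}.

\begin{theorem}\label{thm:main}
$\E[T]$ is bounded by a polynomial in $n$ and $1/\sigma$ that does not depend on
$k$ or $d$.
\end{theorem}

The main theorems of~\cite{MR} are immediate consequences.

\begin{corollary}
$\E[T]\le\poly(n^{\sqrt k},1/\sigma)$ and $\E[T]\le k^{kd}\cdot\poly(n,1/\sigma)$.
\end{corollary}

Their results for small $k$ and $d$ and for $d=1$ follow as well, the
high-probability statement by Markov's inequality. We obtain
Theorem~\ref{thm:main} from a tail bound that, to our knowledge, is new.

\begin{theorem}\label{thm:tail}
For every integer $M\ge1$ and every $\lambda\ge100\,nd\cdot\max\{1,1/\sigma\}$,
\[
  \Pr\bigl[T>n^{4M}\lambda^{3015}\bigr]\le\lambda^{-M}+e^{-\lambda}.
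\]
Consequently, $\E[T^p]\le\poly(n,d,1/\sigma)$ for every fixed integer $p\ge1$.
\end{theorem}

Several ingredients of the proof are due to~\cite{AMR}: the transition graph,
approximate centers for unbalanced clusters and a grid for balanced ones, the
observation that clusters with close centers are flat, the attention to vertices
of degree one and two, and the use of cycles as a source of randomness. That a
long sequence of iterations must involve many points is used
in~\cite[Section~3]{MR}. Bounding probabilities through the rank of integer
linear forms is standard in the analysis of local search~\cite{ER}. We prove
everything that we use.

The simplification has two sources. First, we do not analyze iterations. A
single iteration may move just one point, and then every special configuration
needs its own sharp estimate. We instead compare two clusterings from a long
stretch of slow progress. They can be chosen to differ in more than $M$ points,
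for any constant $M$. It then suffices to gain \emph{some} fixed power of the
error per point, and crude estimates do this in every dimension. Second, we
build clusters with close centers into the transition graph. This removes the
need for a lower bound on the distance between centers and for an analysis of
degenerate blueprints.

\subsection{Outline}

Section~\ref{sec:property} proves a property of the perturbed point set whose
statement does not involve the algorithm. Section~\ref{sec:upper} shows that
this property forces $k$-means to stop soon. Section~\ref{sec:putting} derives
the theorems.

\subsection{Preliminaries}

Dividing all points by $\sigma$ does not change $T$ and, if $\sigma>1$, keeps
the means in $[0,1]^d$. We may therefore assume $\sigma\le1$. At most $n$
clusters survive the first iteration, so we index clusters by elements of
$[n]=\{1,\ldots,n\}$. Almost surely, distinct nonempty subsets of $\X$ have
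distinct centers of mass. We call this \emph{general position}.

A \emph{form} is a linear combination $\sum_{x\in\X}w_x x$ whose coefficient
vector $w$ is fixed before the perturbation. (Subsets of $\X$ and edge labels
likewise refer to the names of the points, not to their positions.) We use three
facts.
\begin{enumerate}
\item[(G1)] A Gaussian vector with standard deviation $\sigma$ lies within
  distance $\tau$ of a fixed hyperplane with probability at most $\tau/\sigma$.
\item[(G2)] A form is independent of any family of forms whose coefficient
  vectors are orthogonal to its own.
\item[(G3)] If $\rho$ forms have linearly independent integer coefficient
  vectors, then all of them have norm at most $\alpha$ with probability at most
  $(\alpha/\sigma)^{\rho d}$.
\end{enumerate}
The first two are standard. For (G3), let the coefficient vectors be the rows of
$W$. Then $\det(WW^\top)$ is a positive integer. In each coordinate, the forms
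thus have a joint density of at most $(\sqrt{2\pi}\sigma)^{-\rho}$, and they all
lie in $[-\alpha,\alpha]$ with probability at most $(\alpha/\sigma)^\rho$. The
$d$ coordinates are independent.

\section{A Property of Perturbed Point Sets}\label{sec:property}

Fix $\lambda\ge100\,nd/\sigma$, let $\B$ be the ball of radius $\lambda$ around
the origin, and put
\[
  \theta=\lambda^{-750},\qquad \tau=\theta/\lambda,\qquad
  \delta=\theta/\lambda^3,\qquad \eta=\delta^2=\lambda^{-1506}.
\]
A \emph{clustering} is a partition $(C_i)_{i\in I}$ of $\X$ into nonempty sets,
where $I\subseteq[n]$. It is \emph{induced} by pairwise distinct sites
$(p_i)_{i\in I}$ if $p_i$ is a nearest site for every point of $C_i$. Two
clusterings $(C_i)_{i\in I}$ and $(C_i')_{i\in I}$ are \emph{twins} if they are
induced by sites $(p_i)$ and $(p_i')$, respectively, such that
\[
  p_i,\ p_i',\text{ and }\cm(C_i')\text{ are within distance $\eta$ of }
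  c_i:=\cm(C_i)\qquad\text{for all }i\in I.
\]
They \emph{differ} in a point $x$ if $x\in C_i\cap C_j'$ with $i\ne j$.

\begin{lemma}\label{lem:twins}
Let $M\ge1$ be an integer. The probability that $\X\subseteq\B$ and there are
twins that differ in more than $M$ points is at most $\lambda^{-M}$.
\end{lemma}

\begin{proof}
Given twins, call $i$ \emph{crowded} if $\norm{c_i-c_j}\le\delta$ for some
$j\ne i$, and choose one such $j$ as its \emph{partner} $\pi(i)$. The partner is
crowded too. Define a directed multigraph $G$ as follows. A point
$x\in C_i\cap C_j'$ is an edge from $i$ to $j$ if $i\ne j$ or if $i$ is crowded.
The vertices of $G$ are the ends of these edges. Thus only crowded vertices have
loops, and for a crowded $i$ the edges with tail $i$ are exactly the points of
$C_i$.

The \emph{pattern} of the twins consists of $G$, with its edges labeled by data
points, together with the crowded vertices and their partners. To specify it, we
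list for each edge its label, its tail, its head, and the partner of its tail
(or the tail again if it is not crowded). Hence there are at most $n^{4m}$
patterns with $m$ edges.

Twins that differ in more than $M$ points have a pattern with more than $M$
edges. By Lemma~\ref{lem:pattern} below, the probability in question is at most
\[
  \sum_{m>M}n^{4m}\theta^{m/150}=\sum_{m>M}(n^4/\lambda^5)^m
  \le\sum_{m>M}\lambda^{-m}\le\lambda^{-M}.\qedhere
\]
\end{proof}

To analyze one pattern, we first show that its edges lie close to hyperplanes
that can be described with little information. For a vertex $i$, let $r_i$ be
its in-degree minus its out-degree. Let the form $s_i$ be the sum of the points
entering $i$ minus the sum of the points leaving $i$; loops cancel. A vertex
that is not crowded is \emph{balanced} if $r_i=0$ and \emph{regular} otherwise.

Fix a set $\Gamma\subseteq\B$ such that every point of $\B$ is within distance
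$\eta$ of $\Gamma$. By the usual volume argument, we can take
$|\Gamma|\le(3\lambda/\eta)^d\le\theta^{-3d}$. For regular $i$, put
$\tc_i=s_i/r_i$. A \emph{guess} consists of a point $\tc_i\in\Gamma$ for every
other vertex and a vector $u_i\in\Gamma$ for every crowded vertex. Given a
guess, we associate with an edge $x$ from $i$ to $j$ the hyperplane
\[
  H_x=\begin{cases}
    \text{the hyperplane through $\tc_i$ with normal $u_i$}
        &\text{if $i$ is crowded},\\
    \text{the bisector of $\tc_i$ and $\tc_j$}&\text{otherwise}.
  \end{cases}
\]
We call $x$ \emph{tight} if $H_x$ is well defined (that is, $u_i\ne0$ or
$\tc_i\ne\tc_j$, respectively) and $\dist(x,H_x)\le\tau$.

\begin{lemma}\label{lem:geometry}
If $\X\subseteq\B$, then the pattern of any twins has the following properties.
\begin{enumerate}
\item[(a)] $\norm{s_i-r_ic_i}\le n\eta$ for every vertex $i$.
\item[(b)] Every regular vertex has degree at least two.
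\item[(c)] For some guess, all edges are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from
\[
  s_i-r_ic_i=\sum_{x\in C_i'}(x-c_i)-\sum_{x\in C_i}(x-c_i)
  =|C_i'|\cdot\bigl(\cm(C_i')-c_i\bigr).
\]
Next, an edge $x$ from $i$ to $j$ satisfies $\norm{x-p_i}\le\norm{x-p_j}$ and
$\norm{x-p_j'}\le\norm{x-p_i'}$. Therefore
\begin{equation}\label{eq:tie}
  \bigl|\norm{x-c_i}-\norm{x-c_j}\bigr|\le2\eta.
\end{equation}

For (b), suppose that a regular vertex $i$ has only one edge $x$, with other end
$j$. Then $\norm{x-c_i}\le n\eta$ by (a), and \eqref{eq:tie} gives
$\norm{c_i-c_j}\le(2n+2)\eta\le\delta$. So $i$ is crowded, a contradiction.

For (c), choose $\tc_i\in\Gamma$ within distance $\eta$ of $c_i$ whenever $i$ is
not regular. By (a), all vertices now satisfy $\norm{\tc_i-c_i}\le n\eta$, and
so $\norm{x-\tc_i}\le\frac52\lambda$ for all $x\in\X$. Let $x$ be an edge from
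$i$ to $j$.

If $i$ is not crowded, then $j\neq i$ and
$\norm{\tc_i-\tc_j}\ge\delta-2n\eta\ge\delta/2$. Using \eqref{eq:tie},
\[
  \dist(x,H_x)
  =\frac{\bigl|\norm{x-\tc_i}^2-\norm{x-\tc_j}^2\bigr|}{2\norm{\tc_i-\tc_j}}
  \le\frac{4n\eta\cdot5\lambda}{\delta}=20n\lambda\delta\le\tau.
\]

If $i$ is crowded, let $h$ be the signed distance from the bisector of $p_i$ and
$p_{\pi(i)}$, positive at $p_i$, and let $u$ be the unit normal of this
bisector. We have $h\ge0$ on $C_i$ and $h\le0$ on $C_{\pi(i)}$. Hence
$h(c_{\pi(i)})\le0$, and so $h(c_i)\le\delta$. Since $h(c_i)$ is the average of
$h$ over $C_i$, both $h(x)$ and $h(c_i)$ lie in $[0,n\delta]$. This shows
$|u\cdot(x-c_i)|\le n\delta$. Choose $u_i\in\Gamma$ within distance $\eta$ of
$u$. Then $\norm{u_i}\ge1/2$ and
\[
  |u_i\cdot(x-\tc_i)|\le n\delta+\tfrac52\lambda\eta+\eta\le2n\delta,
\]
so $\dist(x,H_x)\le4n\delta\le\tau$.
\end{proof}

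\begin{lemma}\label{lem:pattern}
Fix a pattern with $m\ge1$ edges. The probability that $\X\subseteq\B$ and there
are twins with this pattern is at most $\theta^{m/150}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geometry}(b), we may assume that every regular vertex has
degree at least two. Call an edge \emph{thin} if both of its ends are regular
and have degree exactly two. Let the pattern have $a$ crowded vertices, $b$
balanced vertices, and $t$ thin edges.

\paragraph{Case 1: $d\cdot\max\{a,b\}\ge m/75$.}
We find many independent forms that must be short.

For each balanced $i$, we need $\norm{s_i}\le n\eta$ by
Lemma~\ref{lem:geometry}(a). The coefficients of a combination
$\sum_i\alpha_is_i$ all vanish if and only if $\alpha$ is constant on each
connected component of $G$. So the rank of these $b$ forms is $b$ minus the
number of components that contain only balanced vertices. Such a component has
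no loops and thus has at least two vertices. The rank is therefore at least
$b/2$.

For each crowded $i$, the pattern determines $C_i$, and we need
$\norm{\cm(C_i)-\cm(C_{\pi(i)})}\le\delta$. The pairs $\{i,\pi(i)\}$ define a
graph on $a$ vertices, none of them isolated, so it contains a forest with at
least $a/2$ edges. The corresponding forms are linearly independent because the
sets $C_i$ are disjoint and nonempty. Multiplying by $|C_i|\cdot|C_{\pi(i)}|$
makes their coefficients integers.

Thus at least $\max\{a,b\}/2$ fixed, linearly independent integer forms must
have norm at most $n^2\delta\le\theta\sigma$. By (G3), this has probability at
most $\theta^{d\max\{a,b\}/2}\le\theta^{m/150}$.

\paragraph{Case 2: $t\ge m/50$.}
Let $y$ be a thin edge from $i$ to $j$, and let $x$ and $z$ be the other edges
at $i$ and $j$, respectively. Since $r_i,r_j\ne0$, both edges at $i$ leave it
and both edges at $j$ enter it. Hence $\tc_i=(x+y)/2$ and $\tc_j=(y+z)/2$. By
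Lemma~\ref{lem:geometry}(c), $y$ must be tight. Dilating by a factor of two
around $y$, we see that then $x\ne z$ and $y$ is within distance $2\tau$ of the
bisector of $x$ and $z$.

A thin edge meets at most two other edges, so there is a matching of at least
$t/3$ thin edges. Fix all data points outside the matching. This fixes the
bisector for every edge of the matching, while these edges remain independent
Gaussians. By (G1) and $2\tau/\sigma\le\theta$, the probability is at most
$\theta^{t/3}\le\theta^{m/150}$.

\paragraph{Case 3: neither of the above.}
Here $G$ has many independent cycles. Let every regular vertex spread one unit
of charge evenly over its edges. A thin edge receives $1$, and any other edge
receives at most $\frac12+\frac13$. So there are at most $t+\frac56(m-t)$
regular vertices. Take a spanning forest of $G$, ignoring directions, and let
$N$ be the set of edges outside it. A forest has fewer edges than vertices, so
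\[
  |N|\ge\frac{m-t}6-a-b.
\]

Fix a guess. All hyperplanes $H_x$ are then determined by the sums $s_i$. An
edge $x\in N$ closes a cycle with the forest, of some length $\ell\in[n]$; if
$x$ is a loop, then $\ell=1$. Traverse this cycle in the direction of $x$, and
let the form $g$ be the sum of its forward edges minus the sum of its backward
edges. The coefficient vector of $g$ is orthogonal to those of
\begin{itemize}
\item every $s_i$, since the cycle enters and leaves $i$ equally often,
\item every point of $N\setminus\{x\}$, since these are not on the cycle, and
\item $x-g/\ell$, since the inner product is $1-\ell/\ell$.
\end{itemize}
Condition on all of these. By (G2), the point $x=(x-g/\ell)+g/\ell$ is still
Gaussian, with standard deviation $\sigma/\sqrt\ell$. The conditioning
determines $H_x$ and whether the other edges of $N$ are tight. By (G1), $x$ is
tight with conditional probability at most $\tau\sqrt n/\sigma\le\theta$.
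Applying this to one edge of $N$ after another shows that all of them are tight
with probability at most $\theta^{|N|}$.

There are $|\Gamma|^{2a+b}\le\theta^{-3d(2a+b)}$ guesses. By
Lemma~\ref{lem:geometry}(c) and a union bound, the probability that we seek is
at most $\theta$ raised to the power
\[
  |N|-3d(2a+b)\ \ge\ \frac{m-t}6-11\,d\max\{a,b\}
  \ \ge\ \frac{49m}{300}-\frac{11m}{75}\ =\ \frac m{60}.\qedhere
\]
\end{proof}

\section{An Upper Bound}\label{sec:upper}

This section is deterministic, and $\X$ is in general position. Consider a run
of $k$-means. Let $\C^t=(C_i^t)$ be the clustering computed in iteration $t$,
let $c_i^t=\cm(C_i^t)$, and define the potential
$\Psi_t=\sum_i\sum_{x\in C_i^t}\norm{x-c_i^t}^2$. Reassigning points does not
increase the sum of squared distances, and for every $p\in\RR^d$ we have
\[
  \sum_{x\in C}\norm{x-p}^2=\sum_{x\in C}\norm{x-\cm(C)}^2+|C|\cdot\norm{p-\cm(C)}^2.
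\]
It follows that
\begin{equation}\label{eq:drop}
  \Psi_1\le\sum_{x\in\X}\norm x^2\qquad\text{and}\qquad
  \Psi_{t-1}-\Psi_t\ge\sum_i\norm{c_i^t-c_i^{t-1}}^2\quad(t\ge2),
\end{equation}
where $i$ ranges over the surviving clusters. In each iteration other than the
first and the last, some cluster gains a point, and its center moves by general
position. So the potential strictly decreases, and no clustering repeats before
the last iteration.

\begin{lemma}\label{lem:upper}
If $\X\subseteq\B$ and no twins differ in more than $M$ points, then
$T\le n^{4M}\lambda^{3015}$.
\end{lemma}

\begin{proof}
Let $L=n^{2M}+1$. Omit the first and the last iteration of a run, and cut the
rest into blocks of $L$ consecutive iterations and a shorter remainder. At most
$n-1$ blocks delete a cluster. We claim that each of the other blocks lowers the
potential by more than $\eta^2/L$.

Suppose that the block $s+1,\ldots,s+L$ does not. By \eqref{eq:drop} and the
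Cauchy--Schwarz inequality, every center travels a total distance of
\[
  \sum_{t=s+1}^{s+L}\norm{c_i^t-c_i^{t-1}}\le\sqrt{L\,(\Psi_s-\Psi_{s+L})}\le\eta.
\]
Each $\C^t$ in the block is induced by the sites $c_i^{t-1}$, which are distinct
by general position. Hence $\C^{s+1},\ldots,\C^{s+L}$ are pairwise twins. Each
of them therefore arises from $\C^{s+1}$ by $M$ operations of the type ``put
point $x$ into cluster $i$'', some of which may do nothing. This allows only
$n^{2M}<L$ different clusterings. So one of them repeats, which is impossible.

The claim and $\Psi_1\le n\lambda^2$ give
\[
  T\le2+L\cdot\bigl(n+n\lambda^2L/\eta^2\bigr)\le2nL^2\lambda^{3014}
  \le n^{4M}\lambda^{3015}.\qedhere
\]
\end{proof}

\section{Putting the Pieces Together}\label{sec:putting}

\subsection{Proof of Theorem~\ref{thm:tail}}

If $\X\not\subseteq\B$, then the noise in one of the $nd$ coordinates exceeds
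$\lambda/\sqrt d-1\ge\lambda/(2\sqrt d)$ in absolute value. This has probability
at most $2nd\cdot\exp(-\lambda^2/(8d))\le e^{-\lambda}$. The tail bound now
follows from Lemmas~\ref{lem:twins} and~\ref{lem:upper}.

For the moments, put $q=3015p$, $M=q+1$, and $\lambda_0=100\,nd/\sigma$. Apply
the tail bound to $Y=(T/n^{4M})^{1/3015}$ to get
\[
  \frac{\E[T^p]}{n^{4Mp}}=\E[Y^q]
  \le\lambda_0^q+\int_{\lambda_0}^\infty
      q\lambda^{q-1}\bigl(\lambda^{-M}+e^{-\lambda}\bigr)\,\mathrm d\lambda
  \le\lambda_0^q+q+q!\,.
\]

\subsection{Proof of Theorem~\ref{thm:main}}

For $d\le5n$, take $p=1$ in Theorem~\ref{thm:tail}. This already covers the
setting of~\cite{MR}, where $d\le n$ is a standing assumption.

For $d>5n$, a union bound over all subsets suffices, in the spirit
of~\cite{AVslow}. Let $\Delta$ be the least distance between the centers of mass
of two distinct nonempty subsets of $\X$. Then $T\le2+\Psi_1/\Delta^2$ by
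\eqref{eq:drop}. Each of the at most $4^n\le4^d$ differences of such centers is
Gaussian with standard deviation at least $\sigma/n$, and the unit ball has
volume at most $(2\pi e/d)^{d/2}$. Hence, for all $\varepsilon>0$,
\[
  \Pr\bigl[\Delta\le\varepsilon\sigma\sqrt d/n\bigr]
  \le\min\bigl\{1,(4\sqrt e\,\varepsilon)^d\bigr\}\le(7\varepsilon)^5,
\]
which gives $\E[\Delta^{-4}]=O(n^4/(\sigma^4d^2))$. Also
$\E[\Psi_1^2]=O(n^2d^2)$ by \eqref{eq:drop}. The Cauchy--Schwarz inequality
yields $\E[T]=O(n^3/\sigma^2)$.

\section{Conclusions}

The polynomial smoothed running time of $k$-means follows from one static
property of perturbed point sets: twins differ in few points. The brevity of the
proof has a price. Our polynomial has degree above $10^4$, so the bound
of~\cite{AMR} remains far better as an estimate of the expectation. We have not
tuned the constants, and we do not expect that tuning alone would give a small
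degree.

It would be interesting to know whether an analogue of Lemma~\ref{lem:twins}
holds for the Hartigan--Wong method, for which Manthey and van Rhijn~\cite{MvR}
proved a smoothed bound of $k^{12kd}\cdot\poly(n,k,d,1/\sigma)$. Its clusters
need not be separated by the bisectors of their centers, so crowded clusters
would need a different treatment.

\end{document}
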